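# Principal spectral bands for fully nonlinear Lane–Emden systems with measurable coefficients in arbitrary bounded domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Moreira dos Santos, Nornberg, Schiera and Tavares constructed two principal spectral curves for fully nonlinear Lane–Emden systems. They assumed a $C^{1,1}$ domain, overlapping weights, small oscillation of the coefficients and $W^{2,\varrho}$ regularity. We remove all four assumptions. The principal eigenvalues then fill a band between two hypersurfaces, and they are simple on both edges. We give necessary and sufficient conditions for the band to be nonempty, and for it to be a single hypersurface for all weights. It is a single hypersurface for Isaacs operators with $C^{0,1/2}$ leading part and unbounded measurable lower order terms. It can have interior, even for one linear equation in a ball.

## 1. Introduction

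### 1.1 The problem

Let $\Omega\subset\mathbb R^N$ be any bounded domain. Fix Pucci operators $\mathcal M^\pm$ with constants $0<\alpha\le\beta$, and nonnegative functions $\gamma\in L^\varrho(\Omega)$, $\varrho>N$, and $\vartheta\in L^N(\Omega)$. We consider operators $F[u]=F(x,u,Du,D^2u)$, measurable in $x$, such that

$$F(x,r,\xi,X)-F(x,s,\eta,Y)\le \mathcal M^+(X-Y)+\gamma|\xi-\eta|+\vartheta|r-s|,\tag{H1}$$

$$F(x,tr,t\xi,tX)=tF(x,r,\xi,X)\qquad(t\ge0).\tag{H2}$$

The reflected operator $\tilde F(x,r,\xi,X)=-F(x,-r,-\xi,-X)$ has the same properties. Given $m\ge1$ such operators, we study

$$F_i[u_i]+\lambda_i\tau_i(x)\,|u_{i+1}|^{p_i-1}u_{i+1}=0\quad\text{in }\Omega,\qquad i\in\mathbb Z/m\mathbb Z.\tag{LE}$$

Here $\lambda_i,p_i>0$, $\prod p_i=1$, and $0\le\tau_i\in L^N(\Omega)$ with $\tau_i\not\equiv0$. Solutions, subsolutions ($\ge0$) and supersolutions ($\le0$) are continuous in $\Omega$ and understood in the $L^N$-viscosity sense. A vector is *positive* if every component is positive at every point.

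Fix numbers $d_i\ge1$ with $d_i=p_id_{i+1}$. A *multiple* of $u$ is a vector $(t^{d_i}u_i)_i$ with $t>0$. Put

$$\ell=\ell(\lambda)=\prod_i\lambda_i^{1/(md_i)}.$$

Replacing $u_i$ by $s_i^{d_i}u_i$ multiplies $\lambda_i^{1/d_i}$ by $s_i/s_{i+1}$. So in proofs we may take $\lambda_i=\ell^{d_i}$.

### 1.2 Previous results

The scalar theory is due to Berestycki, Nirenberg and Varadhan [BNV] for linear operators in arbitrary domains. In smooth domains it is due to Quaas and Sirakov [QS] for convex operators, and to Armstrong [A] for nonconvex operators under continuity assumptions in $x$.

For **linear** operators with continuous leading coefficients in $C^{1,1}$ domains, Montenegro [M] constructed the principal curve of (LE) with $m=2$. See [LM1, BLM, FL] for $m$ equations, maximum principles and other couplings. In general domains, linear cooperative systems are treated in [BMS], and Leite and Montenegro [LM2] proved the existence of a principal curve for (LE) with linear operators.

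For **fully nonlinear** operators, the best result I know is the main theorem of [MNST, Theorem 1.3]. It takes $m=2$ and $\vartheta,\tau_i\in L^\varrho$. Besides (H1) and (H2) it assumes:

- $\partial\Omega\in C^{1,1}$ and $|\operatorname{supp}\tau_1\cap\operatorname{supp}\tau_2|>0$;
- (H3): a certain convex operator $F_i^*\ge F_i,\tilde F_i$ has positive principal eigenvalue, and $F_i,F_i^*$ have vanishing oscillation in $x$;
- (H4): solutions of $F_i[u]=f\in L^\varrho$ have $W^{2,\varrho}$ regularity.

The conclusion is that positive eigenfunctions exist exactly on one curve, negative ones exactly on another, and both are simple.

### 1.3 The boundary condition

We imitate the definition of $H^1_0$. Let $\mathcal Z(F)$ be the set of locally uniform limits of uniformly bounded sequences $0\le w_k\in C_c(\Omega)$ such that $F[w_k]\ge-h$ for some $h\in L^N(\Omega)$ independent of $k$.

We write $u\preceq0$ on $\partial\Omega$ if $u_i^+\in\mathcal Z(F_i)$ for all $i$. We say that $u$ *vanishes on* $\partial\Omega$ if in addition $u_i^-\in\mathcal Z(\tilde F_i)$ for all $i$. An *eigenfunction* is a nontrivial solution of (LE) that vanishes on $\partial\Omega$.

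If every boundary point has an exterior cone, this is the classical Dirichlet condition. For the linear operators of [BNV], it is their refined condition. Both facts are proved in Remark 5.

### 1.4 Results

**Theorem A.** Assume only (H1) and (H2). There are numbers $0\le\Lambda_*\le\Lambda^*<\infty$ such that the following hold for $\lambda\in(0,\infty)^m$.

(a) A positive eigenfunction exists if and only if $\Lambda_*\le\ell\le\Lambda^*$.

(b) Every subsolution with $u\preceq0$ on $\partial\Omega$ satisfies $u\le0$ if and only if $\ell<\Lambda_*$. If $\ell=\Lambda_*$, all such subsolutions with $u\not\le0$ are multiples of one positive eigenfunction.

(c) A positive supersolution exists if and only if $\ell\le\Lambda^*$. If $\ell=\Lambda^*$, all positive supersolutions are multiples of one positive eigenfunction. No boundary condition or bound is imposed on them.

(d) $\Lambda^*>0$ if and only if each $F=F_i$ satisfies

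$$F[v]\le-g\quad\text{for some } v>0 \text{ and some } 0\le g\in L^N(\Omega),\ g\not\equiv0.\tag{Pos}$$

(e) If $\Lambda_*>0$, there is $\varepsilon>0$ such that every eigenfunction with $\ell<\Lambda_*+\varepsilon$ is positive or negative.

Negative eigenfunctions are described by applying the theorem to the $\tilde F_i$. By (c) and (d) with $m=1$, condition (Pos) says exactly that $\lambda_1^+(F)=\sup\{\mu:F[v]+\mu v\le0\text{ for some }v>0\}$ is positive.

The next theorem identifies the exact replacement for (H4). Consider the property

> **(Uniq)** For every compactly supported $0\le g\in L^N(\Omega)$, $g\not\equiv0$, the equation $F[u]=-g$ has at most one positive solution vanishing on $\partial\Omega$.

**Theorem B.** Let every $F_i$ satisfy (Pos). Then $\Lambda_*=\Lambda^*$ for every choice of weights if and only if every $F_i$ satisfies (Uniq).

Moreover, if $\vartheta\in L^\varrho$, an operator $F$ with (Pos) satisfies (Uniq) in each of these cases:

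(i) solutions of $F[u]=f\in L^\varrho(\Omega)$ belong to $W^{2,\varrho}_{\rm loc}(\Omega)$;

(ii) $|F(x,0,0,X)-F(y,0,0,X)|\le C_0|x-y|^{1/2}\|X\|$.

Case (ii) covers all Isaacs operators with (Pos), uniformly $C^{0,1/2}$ leading coefficients, and measurable lower order coefficients dominated by an $L^\varrho$ function. The Isaacs operators treated in [MNST] must be close to Bellman operators.

**Theorem C.** For $N\ge3$ there is a measurable, uniformly elliptic matrix $(a_{ij})$ in the unit ball $B$ such that the set of $\lambda>0$ for which

$$a_{ij}D_{ij}u+\lambda u=0,\quad u>0\ \text{ in }B,\qquad u=0\ \text{ on }\partial B$$

has a viscosity solution $u\in C(\overline B)$ is a compact interval of positive length.

To compare with [MNST], take $m=2$, $(p_1,p_2)=(q,p)$ and $(\lambda_1,\lambda_2)=(\lambda,\mu)$. The level sets of $\ell$ are the curves $\mu=c\lambda^{-p}$. For both $F_i$ and $\tilde F_i$, (H3) implies (Pos) and (H4) implies (i). So Theorems A and B contain [MNST, Theorem 1.3]. Theorem C shows that bands cannot be avoided in our generality. I make no claim about simplicity in the interior of a band.

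To my knowledge, simplicity in arbitrary domains with $p_i\ne1$ is new even for linear nondivergence operators. The obstacle is that Hopf's lemma is unavailable, while the small-domain argument of [BNV] needs Lipschitz couplings and some $p_i$ is less than $1$. Lemma 7 overcomes this with a Minkowski-type inequality for nonlinear solution operators.

## 2. Preliminaries

Enlarging $\vartheta$, assume $\vartheta\ge1$ in $\Omega$. Extend $\gamma$ and all right-hand sides by zero. All open sets $D$ below lie in one large ball. Let $L^N_+$ be the nonnegative cone of $L^N(\Omega)$. Set

$$P^\pm[w]=\mathcal M^\pm(D^2w)\pm\gamma|Dw|,\qquad Q^+[w]=P^+[w]+2\vartheta w^-,\qquad Q^-[w]=P^-[w]-2\vartheta w^+ .$$

Call $G$ *proper* if $G(x,0)=0$ and $G(x,J)-G(x,J')\le Q^+(x,J-J')$ for all triples $J,J'$ of the form $(r,\xi,X)$. The operators $P^\pm$, $Q^\pm$ and

$$H[w]:=F[w]-\vartheta w$$

are proper, as are their reflections. Every statement about subsolutions therefore has a mirror statement about supersolutions.

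Recall that $G[w]\ge g$ in the viscosity sense means the following. There are no $\phi\in W^{2,N}_{\rm loc}$ and $\varepsilon>0$ such that $w-\phi$ has a local maximum at a point near which $G(x,w,D\phi,D^2\phi)\le g-\varepsilon$ a.e. Directly from this definition, if $G$ is proper, $G[w]\ge g$ and $\phi\in W^{2,N}_{\rm loc}$, then

$$G[w-\phi]\ge g-Q^+[\phi],\qquad Q^+[w-\phi]\ge g-G[\phi].\tag{1}$$

We use three published facts, for $g\in L^N(D)$.

**(T1) ABP estimate** [KS1, Proposition 2.8]. If $w\in C(\overline D)$ and $P^+[w]\ge-g$ in $\{w>0\}$, then $\sup_Dw\le\sup_{\partial D}w^++C_A\|g^+\|_{L^N(D)}$.

**(T2) Weak Harnack inequality** [KS2, §4]. If $w\ge0$ and $P^-[w]\le g$ in $B_{2R}$, then

$$\Big(R^{-N}\int_{B_R}w^\kappa\Big)^{1/\kappa}\le C\Big(\inf_{B_R}w+R\|g\|_{L^N(B_{2R})}\Big),$$

with $\kappa,C>0$ independent of $w$ and $g$. Consequently, functions with $P^-[w]\le g$ and $P^+[w]\ge-g$ obey interior Hölder bounds in terms of $\|w\|_\infty+\|g\|_{L^N}$.

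**(T3) Strong solvability** [KS2, Theorems 3.1 and 7.1]. If $D$ satisfies a uniform exterior cone condition, then $P^\pm[\phi]=g$ has a solution in $W^{2,N}_{\rm loc}(D)\cap C(\overline D)$ with any continuous boundary data. Strong sub- and supersolutions of these equations are viscosity sub- and supersolutions.

For $g\in L^\varrho$, (T1) and (T3) also hold with $W^{2,\varrho}_{\rm loc}$ test functions and solutions. This is used only in Section 8.

For $g\ge0$, let $\Gamma_Dg$ solve $P^+[\phi]=-g$ in $D$ with zero boundary data. Then $0\le\Gamma_Dg\le C_A\|g\|_{L^N}$.

Call a ball $B$ *small* if $2C_A\|\vartheta\|_{L^N(B)}<1$. On a small ball, the Dirichlet problem for $Q^-[\phi]=g$ has a strong solution. Indeed, the map sending $z\in C(\overline B)$ to the solution of $P^-[\phi]=g+2\vartheta z^+$ is a contraction. By (T1), the solution is unique and is a Lipschitz function of $g\in L^N(B)$ with values in $C(\overline B)$.

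**Lemma 1 (strong maximum principle).** If $w\ge0$ and $Q^-[w]\le0$ in a domain, then $w>0$ or $w\equiv0$.

*Proof.* The function $w_\delta=\min(w/\delta,1)$ satisfies $P^-[w_\delta]\le4\vartheta\,1_{\{0<w<2\delta\}}$. The right side tends to $0$ in $L^N$ as $\delta\to0$. If $w(x_0)=0$, then (T2) gives $\int_{B_R(x_0)}w_\delta^\kappa\to0$, so $w=0$ near $x_0$. ∎

**Lemma 2.** Let $G$ be proper and $w\in C(D)$. Then $G[w]\ge g$ if and only if the following holds. Whenever $B\Subset D$ is a small ball, $\phi\in W^{2,N}_{\rm loc}(B)\cap C(\overline B)$, $G[\phi]\le g$ a.e. and $w\le\phi$ on $\partial B$, we have $w\le\phi$ in $B$.

*Proof.* Necessity follows from (1) and (T1). Conversely, suppose $\phi$ and $\varepsilon$ violate the viscosity inequality at $x_0$. We may assume that $w\le\phi$ on a small closed ball $\overline B$ centred at $x_0$, with equality at $x_0$. By properness, $G[\phi]\le g-\varepsilon$ there. Let $Q^-[\zeta]=-1$ in $B$ with $\zeta=0$ on $\partial B$. Then $\zeta>0$ by (T1) and Lemma 1, and $\phi-\varepsilon\zeta$ violates the comparison property. ∎

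Lemma 2 and (T1) give the following rules for proper operators, which we use freely. Strong subsolutions are subsolutions. The maximum of two subsolutions is a subsolution. Subsolutions are stable under locally uniform convergence when the right-hand sides converge in $L^N_{\rm loc}$.

## 3. Perron's method

Perron's method and extremal solutions for measurable equations appear in [K, JS]. We prove the version we need, since the coefficients are unbounded and inequality (2) is essential later.

**Lemma 3.** Let $G$ be proper, $D\subset\Omega$ open and $f\in L^N(D)$. Let $\psi\equiv+\infty$, or let $\psi\in C(D)$ satisfy $G[\psi]\le-f$. Let $\mathcal K$ be a nonempty family of subsolutions $w\le\psi$ of $G[w]=-f$, uniformly bounded above and closed under maxima. Suppose that $\mathcal K$ contains every subsolution $w'$ for which there is $w\in\mathcal K$ with $w\le w'\le\psi$ and $w'=w$ outside a compact subset of $D$.

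Then $u=\sup\mathcal K$ is a locally uniform limit of elements of $\mathcal K$, and $G[u]=-f$. If $\psi\equiv+\infty$, then for $g\in L^N(D)$

$$G[w]\ge-g\text{ in }D\quad\Longrightarrow\quad Q^+[w-u]\ge f-g\text{ in }D.\tag{2}$$

*Proof.* **Step 1: lifting.** Let $w\in\mathcal K$ and let $B\Subset D$ be a small ball. We construct $\hat w\in\mathcal K$ with $\hat w\ge w$ and $Q^-[\hat w]\le-f$ in $B$, by a Lewy–Stampacchia penalization.

Choose a smooth $\chi$ with $w\le\chi\le w+\varepsilon$ on $\overline B$, and let $\theta(s)=\min(1,(1-s)^+)$. Solve, in the strong sense,

$$Q^-[\phi_\varepsilon]=-f-(Q^-[\chi]+f)^-\,\theta\big((\phi_\varepsilon-\chi)/\varepsilon\big)\ \text{ in }B,\qquad\phi_\varepsilon=\chi\ \text{ on }\partial B.$$

A solution exists by Schauder's theorem in $L^N(B)$. Indeed, freezing the argument of $\theta$ gives a continuous map whose range is uniformly bounded and locally equicontinuous.

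On $\{\phi_\varepsilon<\chi\}$ we have $Q^-[\phi_\varepsilon]\le Q^-[\chi]$, so $\phi_\varepsilon\ge\chi\ge w$ by (T1). Also $Q^-[\phi_\varepsilon]\le-f$, with equality on $\{\phi_\varepsilon>w+2\varepsilon\}$. By (1) and (T1), it follows that

$$\phi_\varepsilon\le v+2\varepsilon\quad\text{whenever }v\in C(\overline B),\ v\ge w,\ Q^-[v]\le-f.$$

Taking $v=\phi_{\varepsilon'}$ shows that $\phi_\varepsilon$ converges uniformly to some $\hat w\ge w$, and $Q^-[\hat w]\le-f$. If $\psi$ is finite, taking $v=\psi$ gives $\hat w\le\psi$.

Extend $\hat w$ and $\max(w,\phi_\varepsilon-3\varepsilon)$ by $w$ outside $B$. The latter function is a subsolution in $D$, because $G[\phi_\varepsilon]\ge Q^-[\phi_\varepsilon]=-f$ on $\{\phi_\varepsilon>w+2\varepsilon\}$. It converges uniformly to $\hat w$. Hence $\hat w\in\mathcal K$.

**Step 2: continuity.** By Lindelöf's theorem, $u$ is the pointwise limit of an increasing sequence $w_k\in\mathcal K$. On a small ball, $w_k\le\hat w_k\le u$ and $Q^-[\hat w_k]\le-f\le Q^+[\hat w_k]$. By (T2), $u$ is continuous. By Dini's theorem, $w_k\to u$ locally uniformly, so $G[u]\ge-f$.

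**Step 3: local maximality.** Let $z\in C(\overline B)$ be a subsolution in a ball $B\Subset D$, with $z\le\psi$ in $B$ and $z\le u$ on $\partial B$. For $\varepsilon>0$ and large $k$, the function $\max(w_k,z-\varepsilon)$, extended by $w_k$, belongs to $\mathcal K$. Hence $z\le u$ in $B$.

A strong subsolution that is $\le u$ on $\partial B$ is $\le\psi$ in $B$ by comparison, and hence $\le u$. By the mirror of Lemma 2, $G[u]\le-f$.

Finally, let $\psi\equiv+\infty$ and $G[w]\ge-g$. If $Q^+[\phi]\le f-g$ strongly in $B$ and $w-u\le\phi$ on $\partial B$, then $G[w-\phi]\ge-f$ by (1). So $w-\phi\le u$ in $B$. Lemma 2, applied to $Q^+$, gives (2). ∎

## 4. Two solution operators

Fix $F$ and $H=F-\vartheta$. For $f\in L^N_+$ let

$$\mathcal K(f)=\{0\le w\in C_c(\Omega):H[w]\ge-f\},$$

$$\overline Tf=\sup\mathcal K(f),\qquad\underline Tf=\inf\{0\le v\in C(\Omega):H[v]\le-f\}.$$

If $D\supset\Omega$ satisfies a uniform exterior cone condition, both functions are at most $\Gamma_Df$. Note that $\mathcal Z(F)$ is the union, over $h\in L^N_+$, of the closures of $\mathcal K(h)$ under locally uniform convergence.

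**Lemma 4.** Let $T$ be $\overline T$ or $\underline T$, and let $f,g\in L^N_+$.

(i) $H[Tf]=-f$, and $Tf$ is a locally uniform limit of elements of $\mathcal K(f)$ lying below it.

(ii) $T$ is monotone and positively homogeneous. If $f\le g$ and $f\not\equiv g$, then $Tf<Tg$ everywhere.

(iii) If $Tf\le Tg$ on a compact set $K\subset\Omega$, then
$$Tf\le Tg+C_A\|(f-g)^+\|_{L^N(\Omega\setminus K)}\quad\text{in }\Omega.$$
Taking $K=\emptyset$ gives $\|Tf-Tg\|_\infty\le C_A\|f-g\|_{L^N}$.

(iv) If $u\in\mathcal Z(F)$ and $H[u]\ge-f$, then $u\le\overline Tf$.

*Proof.* Lemma 3 applies to $\mathcal K(f)$. Its mirror applies to the family defining $\underline Tf$, since by (T1) a supersolution that is nonnegative outside a compact set is nonnegative. So $H[Tf]=-f$, and

$$Q^+[w-\overline Tg]\ge g-f\ \text{ if }H[w]\ge-f,\qquad Q^+[\underline Tf-v]\ge g-f\ \text{ if }H[v]\le-g.\tag{3}$$

(i) It remains to approximate $\underline Tf$. Exhaust $\Omega$ by increasing smooth domains $\Omega_k\Subset\Omega$, and let $v_k$ be $\underline Tf$ computed in $\Omega_k$. Then $0\le v_k\le\Gamma_{\Omega_k}f$, so $v_k$ vanishes continuously on $\partial\Omega_k$. By definition, $v_k\le v_{k+1}\le\underline Tf$ in $\Omega_k$. By (T2), $v_k$ converges locally uniformly to a nonnegative solution, which must be $\underline Tf$. The functions $(v_k-1/k)^+$, extended by zero, lie in $\mathcal K(f)$.

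(ii) The first sentence follows from the definitions. By (3), $z=Tg-Tf\ge0$ satisfies $Q^-[z]\le f-g\le0$. On a small ball where $f\not\equiv g$, solve $Q^-[\phi]=f-g$ with zero boundary data. Then $z\ge\phi\ge0$ and $\phi\not\equiv0$. Lemma 1 gives $z>0$.

(iii) For $\overline T$, apply (3) and (T1) to $w-\overline Tg$ outside $K$, where $w\in\mathcal K(f)$, and take the supremum over $w$. For $\underline T$, apply them to $v_k-\underline Tg$ in $\Omega_k\setminus K$ and let $k\to\infty$.

(iv) Let $w_k\in\mathcal K(h)$ converge to $u$. For a nonempty compact $K$ put $v=\overline T(f+h1_{\Omega\setminus K})$. By (3), $Q^+[w_k-v]\ge0$ in $\Omega\setminus K$. Applying (T1) and letting $k\to\infty$ gives

$$u-v\le M:=\max_K(u-v)^+\quad\text{in }\Omega.$$

Suppose $M>0$. By (3), $Q^+[u-v]\ge0$ in $\Omega$, so Lemma 1 shows that $\{u-v=M\}$ is open. It is also closed and nonempty, so $u\ge M$ in $\Omega$. But $u\le\Gamma_{B_0}h$ for a ball $B_0\supset\Omega$ whose boundary meets $\partial\Omega$, a contradiction.

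Hence $u\le v\le\overline Tf+C_A\|h\|_{L^N(\Omega\setminus K)}$. Let $K$ exhaust $\Omega$. ∎

**Remark 5 (boundary values).** If $u$ is a subsolution of (LE) with $\limsup_{x\to\partial\Omega}u_i\le0$ for all $i$, the functions $(u_i-1/k)^+$ show that $u\preceq0$ on $\partial\Omega$. Conversely, suppose $x_0\in\partial\Omega$ has an exterior cone, and let $D$ be a large ball with that cone removed. Every $u\in\mathcal Z(F)$ satisfies $u\le\Gamma_Dh$ for some $h$, so $u(x)\to0$ as $x\to x_0$.

Now let $F=L+c(x)$ be linear as in [BNV], with $L1=0$. Their auxiliary function is $u_0=\lim u^k$, where $Lu^k=-1$ in $\Omega_k$ with zero boundary data. For bounded $u\ge0$, their boundary condition says that for each $\varepsilon>0$ there is $C$ with $u\le\varepsilon+Cu_0$. If $u\in\mathcal Z(F)$, then (T1) gives $u\le ju_0+C_A\|(h-j)^+\|_{L^N}$ for some $h$ and all $j$, so their condition holds. Conversely, if it holds and $Lu\ge-h$ with $h\in L^N_+$, the functions $(u-2\varepsilon-C(u_0-u^k))^+\in C_c(\Omega_k)$ show that $u\in\mathcal Z(F)$.

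From now on, a subscript $i$ refers to $F_i$.

**Lemma 6.** Let $\mathcal F_i(u)=\vartheta u_i+b_iu_{i+1}^{p_i}+g_i$ with $b_i,g_i\in L^N_+$. Let $0\le w\le\psi$ be bounded continuous vectors. Suppose that $H_i[\psi_i]\le-\mathcal F_i(\psi)$ and that $w_i$ is the supremum of a subset of $\mathcal K_i(\mathcal F_i(w))$. Then there is $u$ with $w\le u\le\psi$, $u_i\in\mathcal Z(F_i)$ and $H_i[u_i]=-\mathcal F_i(u)$.

*Proof.* Put $u^0=\psi$ and $u_i^{k+1}=\sup\{z\in\mathcal K_i(\mathcal F_i(u^k)):z\le\psi_i\}$. By induction, $w\le u^{k+1}\le u^k$. By Lemma 3, $H_i[u_i^{k+1}]=-\mathcal F_i(u^k)$, and $u_i^{k+1}$ lies in the closure of $\mathcal K_i(\mathcal F_i(\psi))$. Pass to the limit using (T2). ∎

## 5. A Perron–Frobenius theorem without Hopf's lemma

Take $T_i=\overline T_i$ for all $i$, or $T_i=\underline T_i$ for all $i$. For $a,b_i\in L^N_+$ and bounded measurable $U\ge0$, define

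$$f_i(U)=aU_i^{d_i}+b_iU_{i+1}^{d_i},\qquad(SU)_i=\big(T_if_i(U)\big)^{1/d_i}.$$

The map $S$ is monotone and homogeneous of degree one. Call $(a,b)$ *irreducible* if $a>0$ a.e. and either $m=1$ or all $b_i\not\equiv0$.

**Lemma 7 (rigidity).** Let $(a,b)$ be irreducible and $r>0$. Let $U\ge0$ and $V>0$ be bounded and continuous, with $rU\le SU$ and $SV\le rV$. Then $U=tV$ for some $t\ge0$.

*Proof.* As in [BNV], we split $\Omega$ into a compact set and a small remainder. Choose a nonempty compact $K$ with $C_A\|a+b_i\|_{L^N(\Omega\setminus K)}\le(r/2)^{d_i}$ for all $i$. Since $SV>0$, there is a least $t\ge0$ with $SU\le tSV$ on $K$. Put $\delta=\|(SU-tSV)^+\|_\infty$. Then $U\le tV+\delta/r$ in $\Omega$.

For $y,z\ge0$ and $d\ge1$, convexity gives

$$(y+z)^d=\inf_{0<\theta<1}\big\{\theta^{1-d}y^d+(1-\theta)^{1-d}z^d\big\}.\tag{4}$$

Fix $i$ and write $d=d_i$. For every $\theta\in(0,1)$,

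$$f_i(U)\le\theta^{1-d}f_i(tV)+(1-\theta)^{1-d}(\delta/r)^d(a+b_i).$$

On $K$ we have $T_if_i(U)\le T_i(\theta^{1-d}f_i(tV))$, because $\theta^{1-d}\ge1$. Lemma 4(iii) therefore gives

$$(SU)_i^d\le\theta^{1-d}(tSV)_i^d+(1-\theta)^{1-d}(\delta/2)^d\quad\text{in }\Omega.$$

Take the infimum over $\theta$ at each point and use (4) again. This gives $SU\le tSV+\delta/2$. Hence $\delta=0$, so $SU\le tSV$ and $U\le tV$ in $\Omega$.

By minimality of $t$, we have $(SU)_j=t(SV)_j$ at some point, for some $j$. Lemma 4(ii) forces $f_j(U)=f_j(tV)$ a.e. Since $a>0$, this gives $U_j\equiv tV_j$. If $m>1$, it also gives $U_{j+1}=tV_{j+1}$ at some point, because $b_j\not\equiv0$. At that point

$$t(SV)_{j+1}\le rtV_{j+1}=rU_{j+1}\le(SU)_{j+1}.$$

So the argument repeats with $j+1$ and goes around the cycle. ∎

An *eigenpair* is a pair $(r,\Phi)$ with $r>0$, $\Phi\ge0$, $\|\Phi\|_\infty=1$ and $S\Phi=r\Phi$.

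**Lemma 8.** (i) If all $b_i\not\equiv0$, an eigenpair exists and every eigenpair has $\Phi>0$. If also $a>0$ a.e., the eigenpair is unique.

(ii) Let $(a^k,b^k)\to(a,b)$ in $L^N$, and let $(r_k,\Phi^k)$ be eigenpairs of the corresponding maps $S^k$. If $\liminf r_k>0$, a subsequence converges uniformly to an eigenpair of $S$. The condition on $r_k$ is automatic if all $b_i\not\equiv0$.

*Proof.* Suppose all $b_i\not\equiv0$. Some $f_j(\Phi)$ is nonzero, so $\Phi_j>0$ by Lemma 4(ii). Then $f_{j-1}(\Phi)\not\equiv0$, so $\Phi_{j-1}>0$, and so on. Uniqueness follows from Lemma 7.

We prove (ii) more generally for solutions of

$$S^k\Phi^k+\varepsilon_k=r_k\Phi^k,\qquad\|\Phi^k\|_\infty=1,\qquad0\le\varepsilon_k\to0.\tag{5}$$

The $r_k$ are bounded. If $\liminf r_k>0$, then by (T2) a subsequence satisfies $r_k\to r>0$ and $\Phi^k\to\Phi$ locally uniformly. By dominated convergence, $f_i^k(\Phi^k)\to f_i(\Phi)$ in $L^N$. By Lemma 4(iii), $S^k\Phi^k\to S\Phi$ uniformly. So $\Phi^k\to\Phi$ uniformly, and $(r,\Phi)$ is an eigenpair.

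For the lower bound, observe that for $0\le W\in C_c(\Omega)^m$, $W\not\equiv0$, and bounded continuous $V>0$,

$$SW\ge cW\ \text{ and }\ SV\le rV\quad\Longrightarrow\quad r\ge c.\tag{6}$$

Indeed, if $t$ is least with $W\le tV$, then $cW\le rtV$. If all $b_i\not\equiv0$, choose $W$ with $b_iW_{i+1}\not\equiv0$ for all $i$. Then $S^kW\to SW>0$ uniformly. So $S^kW\ge cW$ for some $c>0$ and all large $k$, and (6) gives $r_k\ge c$.

For existence, consider $U\mapsto(SU+\varepsilon)/\|SU+\varepsilon\|_\infty$ on $\{0\le U\le1\}\subset L^N(\Omega)^m$. This map is continuous, and its range is precompact by (T2). Schauder's theorem gives solutions of (5) with $S^k=S$ and $\varepsilon_k=1/k$. Pass to the limit. ∎

## 6. Proof of Theorem A

Take $a=\vartheta$ and $b_i=\ell^{d_i}\tau_i$. Write $\overline S_\ell,\underline S_\ell$ for the two maps, and $(\overline r(\ell),\overline\Phi)$, $(\underline r(\ell),\underline\Phi)$ for their eigenpairs. In both cases $r(\ell)$ has three properties.

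- It is continuous, by Lemma 8.
- It satisfies $r(\ell)\ge c\ell$ for some $c>0$. This follows from (6), since $(S_\ell W)_i\ge\ell\,\big(T_i(\tau_iW_{i+1}^{d_i})\big)^{1/d_i}$.
- It is strictly increasing. If $\ell<\ell'$ and $r(\ell')\le r(\ell)$, then $r(\ell')\Phi_\ell\le S_\ell\Phi_\ell<S_{\ell'}\Phi_\ell$. Lemma 7 gives $\Phi_\ell=\Phi_{\ell'}$, which contradicts the strict inequality.

Define

$$\Lambda_*=\inf\{\ell>0:\overline r(\ell)\ge1\},\qquad\Lambda^*=\inf\{\ell>0:\underline r(\ell)\ge1\}.$$

For $\ell>0$, the number $\overline r(\ell)-1$ has the sign of $\ell-\Lambda_*$, and $\underline r(\ell)-1$ has the sign of $\ell-\Lambda^*$.

For either eigenpair put $\varphi_i=\Phi_i^{d_i}$. By Lemma 4(i), the positive vector $\varphi$ vanishes on $\partial\Omega$ and satisfies

$$F_i[\varphi_i]+\ell^{d_i}\tau_i\varphi_{i+1}^{p_i}=(1-r^{-d_i})f_i(\Phi).\tag{7}$$

So $\varphi$ is a subsolution if $r\ge1$ and a supersolution if $r\le1$.

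**Proof of (b).** If $\ell\ge\Lambda_*$, then $\overline\varphi$ violates the maximum principle. Now let $u$ be a subsolution with $u\preceq0$ on $\partial\Omega$, and put $U_i=(u_i^+)^{1/d_i}$. Then $H_i[u_i^+]\ge-f_i(U)$, so Lemma 4(iv) gives

$$U\le\overline S_\ell U.\tag{8}$$

If $\ell\le\Lambda_*$, Lemma 7 with $r=1$ gives $U=t\overline\Phi$. If $t>0$, then (8) forces $\overline r(\ell)=1$, that is, $\ell=\Lambda_*$. This proves (b).

For every $\ell>\Lambda^*$, the subsolution $\underline\varphi$ violates the maximum principle. Hence $\Lambda_*\le\Lambda^*$.

**Proof of (c).** If $\ell\le\Lambda^*$, then $\underline\varphi$ is a positive supersolution. Now let $v$ be any positive supersolution, and suppose $r=\underline r(\ell)\ge1$. Put $V_i=v_i^{1/d_i}$ and $W=\min(V,t\underline\Phi)$, with $t$ so large that $W\ne t\underline\Phi$.

The definition of $\underline T$ gives $\underline S_\ell W\le V$, and monotonicity gives $\underline S_\ell W\le rt\underline\Phi$. So $\underline S_\ell W\le rW$. By Lemma 7, $W=s\underline\Phi$ for some $s<t$. Hence $V=W=s\underline\Phi$. Then $rV=\underline S_\ell V\le V$, so $r=1$. This proves (c).

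**Proof of (a).** Necessity follows from (b) and (c). The case $\ell=\Lambda_*$ follows from (7). Let $\Lambda_*<\ell\le\Lambda^*$.

By Lemma 8, for a large compact $K$, the eigenpair $(r_K,\Psi)$ built from $\overline T$ and the coefficients $(1_Ka,1_Kb)$ has $r_K>1$ and $\Psi>0$. Thus $\overline T_i(1_Kf_i(\Psi))>\Psi_i^{d_i}$. By Lemma 4(i), there are $w_i\in\mathcal K_i(1_Kf_i(\Psi))$ with $w_i\ge\Psi_i^{d_i}$ on $K$. Therefore

$$w_i\in\mathcal K_i(\vartheta w_i+b_iw_{i+1}^{p_i}).$$

Since $w$ has compact support, a small multiple of $w$ lies below the supersolution $\underline\varphi$. Lemma 6 gives an eigenfunction between them, and it is positive by Lemma 1.

**Proof of (d).** If $\Lambda^*>0$, the components of a positive eigenfunction verify (Pos).

Suppose instead that $\Lambda^*=0$. Then $\underline r(\ell)>1$ for all $\ell$. Letting $\ell\to0$ in Lemma 8(ii) gives an eigenpair for $(a,b)=(\vartheta,0)$ with eigenvalue at least $1$. A nonzero component yields an index $j$, a bounded $\varphi>0$ and $r\ge1$ with $\underline T_j(\vartheta\varphi)=r\varphi$.

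Assume that $F_j$ satisfies (Pos) with $v$ and $g$. The argument for (c), with $m=1$, $d_1=1$ and $b=0$, shows that $v=s\varphi$ and $r=1$. Then

$$v=\underline T_j(\vartheta v)<\underline T_j(\vartheta v+g)\le v,$$

a contradiction.

**Proof of (e).** A bounded solution $u\ge0$, $u\not\equiv0$, is positive. Indeed, it satisfies $U\ge\underline S_\ell U$, and positivity travels around the cycle as in Lemma 8. Likewise, a bounded nontrivial solution $u\le0$ is negative.

Suppose (e) fails. Then there are eigenfunctions $u^k$ with $\ell_k<\Lambda_*+1/k$ for which the vectors $U^k_i=((u_i^k)^+)^{1/d_i}$ and $V_i^k=((u_i^k)^-)^{1/d_i}$ are both nonzero. By (b), $\ell_k\to\Lambda_*$. Normalize so that $\max(\|U^k\|_\infty,\|V^k\|_\infty)=1$. By (8),

$$U^k\le\overline S_{\ell_k}U^k,\qquad V^k\le\overline S{}'_{\ell_k}V^k,\tag{9}$$

where $\overline S{}'$ is built from the $\tilde F_i$.

A subsequence of $u^k$ converges locally uniformly to a solution $u$, and the right sides of (9) converge uniformly. So $u\not\equiv0$, and $U=\lim U^k$ satisfies $U\le\overline S_{\Lambda_*}U$. By Lemma 7, $U$ is positive or zero. Thus $u$ is positive or negative.

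If $u>0$, then $V^k/\|V^k\|_\infty\to0$ pointwise, so its image under $\overline S{}'_{\ell_k}$ tends to $0$ uniformly. This contradicts (9). If $u<0$, argue in the same way with $U^k$. ∎

## 7. The width of the band

### The equivalence in Theorem B

**Sufficiency of (Uniq).** First suppose the weights have compact support. Take $\ell=\Lambda^*>0$, $u=\underline\varphi$ and $g_i=\ell^{d_i}\tau_iu_{i+1}^{p_i}$. Then $u_i=\underline T_i(\vartheta u_i+g_i)$. We claim that also $u_i=\overline T_i(\vartheta u_i+g_i)$. This gives $\overline r(\Lambda^*)=1$, and hence $\Lambda_*=\Lambda^*$.

If the claim fails, some $w\in\mathcal K_i(\vartheta u_i+g_i)$ has $M=\max(w-u_i)>0$. For $s<M$ close to $M$, the function $w'=(w-s)^+$ belongs to the same class. It satisfies $w'\not\le u_i$, and $w'\le2u_i$ because $u_i$ has a positive minimum on the support of $w$.

Apply Lemma 6 with $m=1$ and $b=0$, between $\max(u_i,w')$ and $2u_i$. Lemma 4(i) verifies the hypothesis on the lower function. We obtain a second positive solution of $F_i[z]=-g_i$ vanishing on $\partial\Omega$, contrary to (Uniq).

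For general weights, suppose $\Lambda_*<\ell<\Lambda^*$. Then $\underline r(\ell)<1<\overline r(\ell)$. By Lemma 8, these inequalities persist for the weights $1_K\tau_i$ when the compact set $K$ is large. This contradicts the first case.

**Necessity of (Uniq).** Suppose $F_1$, say, violates (Uniq). Let $y,z$ be two positive solutions for the datum $g_1$, with $z\not\le y$. Put $u_1=y$. For $i\ne1$, let $u_i$ be a positive scalar eigenfunction of $F_i$ with a compactly supported weight, given by Theorem A. Then $F_i[u_i]=-g_i$, with every $g_i$ compactly supported.

Set $\tau_i=g_i/u_{i+1}^{p_i}\in L^N$. Then $u$ is a positive eigenfunction for $\lambda=(1,\dots,1)$. Suppose $\Lambda_*=\Lambda^*$, so that both equal $1$. By Theorem A(b), $u$ is a multiple of $\overline\varphi$, and so $y=\overline T_1(\vartheta y+g_1)$.

Replacing $u_1$ by $\max(y,z)$ gives a subsolution that is $\preceq0$ on $\partial\Omega$. By Theorem A(b) again, $\max(y,z)=ty$ with $t>1$. Hence $z=ty$. Lemma 4 now gives

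$$z\le\overline T_1(\vartheta z+g_1)<\overline T_1(\vartheta z+tg_1)=ty=z,$$

a contradiction. So $\Lambda_*<\Lambda^*$ for these weights. ∎

### Proof of Theorem C

We use Nadirashvili's theorem [N]. For $N\ge3$ there are a measurable uniformly elliptic operator $L=A_{ij}D_{ij}$ in $B$, two sequences of smooth operators $L_k,L_k'$, and a boundary datum $\psi$ with the following properties. The operators $L_k,L_k'$ have common ellipticity constants, and their coefficients converge a.e. to those of $L$. The solutions of the two sequences of homogeneous Dirichlet problems with datum $\psi$ have different uniform limits.

By the maximum principle we may take $\psi\in C^\infty(\overline B)$. By the Krylov–Safonov estimates, the Green operators of $-L_k$ and $-L_k'$ are uniformly bounded from $L^N$ into a Hölder space on $\overline B$. Along subsequences they converge strongly to bounded linear operators $\mathcal G,\mathcal G':L^N\to C(\overline B)$. The two limit solutions are $\psi+\mathcal GL\psi$ and $\psi+\mathcal G'L\psi$. Hence $\mathcal G\ne\mathcal G'$.

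The functions bounded between two positive multiples of $1-|x|$ span a dense subspace of $L^N$. So for one such $g$, the functions $y=\mathcal Gg$ and $z=\mathcal G'g$ differ. Both are viscosity solutions of $Lu=-g$, by [CCKS, Theorem 3.8]. Both are comparable to $1-|x|$, by the barrier $1-|x|^2$ and Hopf's lemma for $\mathcal M^-$.

Relabel so that $z\not\le y$. Then $\tau=g/y$ is bounded above and below by positive constants. The necessity argument above, with $m=1$, gives $\Lambda_*<\Lambda^*$ for $L$ with weight $\tau$. Compact support was used there only to ensure $\tau\in L^N$. Also $\Lambda_*>0$, by (T1) and Theorem A(b). By Theorem A(a) and Remark 5, $a_{ij}=A_{ij}/\tau$ has the required property. ∎

## 8. Cases (i) and (ii) of Theorem B

It suffices to prove $\overline T=\underline T$. The scalar band is then a point for every weight, and Section 7 gives (Uniq). By Lemma 4(i) and (iii), we need only show that $w\le v:=\underline Tf$ for bounded $f\ge0$ and $w\in\mathcal K(f)$.

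In case (i), $F[v]=\vartheta v-f\in L^\varrho$. So $v\in W^{2,\varrho}_{\rm loc}$, and $v$ solves its equation a.e. [KS2, Proposition 9.1]. Then (1) and (T1) give $w\le v$.

For case (ii) we use the Ishii–Lions method [IL]. See [JS, Kr] for related uniqueness theorems with bounded lower order coefficients. We need two more published facts.

**(T4)** [MNST, Proposition 2.8], after [No]. Under (ii), with $\gamma,\vartheta,f\in L^\varrho$, solutions of $H[u]=-f$ are locally $C^1$.

**(T5)** [CCKS, §3], [S, Proposition 1.5 and Corollary 1.6]. Suppose $\mathcal M^-(D^2z)\le g$ and $\mathcal M^+(D^2z)\ge-g$ in the $L^\varrho$-viscosity sense, with $g\in L^\varrho$. Then $z$ is twice differentiable a.e. If $G$ is proper with bounded coefficients and $h\in L^\varrho$, then $G[z]\ge h$ holds in the $L^\varrho$-viscosity sense if and only if it holds a.e.

Let $D\Subset\Omega$ be a smooth domain containing the support of $w$, and let $u$ be $\overline Tf$ computed in $D$. Then $w\le u\le\Gamma_Df$. Put $z=u-v$. Suppose, for a contradiction, that $D'=\{z>\eta\}\Subset D$ is nonempty for some $\eta>0$.

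We work in $D'$ with $W^{2,\varrho}$ test functions, which are $C^1$. For $j\ge0$ let

$$E_j=\{\gamma+\vartheta\le j\},\qquad H^j(x,r,\xi,X)=H(x,1_{E_j}r,1_{E_j}\xi,X).$$

By (T4), the gradient of a test function is uniformly bounded near a point where it touches $u$ or $v$. So, in the viscosity sense,

$$|H^j[u]+f|\le e_j,\qquad|H^j[v]+f|\le e_j,\qquad e_j:=C(\gamma+\vartheta)1_{E_j^c},\tag{10}$$

with $C$ independent of $j$. Since $\vartheta\ge1$, we have $H^0=F_0:=F(x,0,0,\cdot)$. Thus $|F_0[u]|\le g$ and $|F_0[v]|\le g$, where $g=f+e_0\in L^\varrho$.

**Claim.** $\mathcal M^+(D^2z)\ge-2g$. By symmetry, $\mathcal M^-(D^2z)\le2g$.

Suppose not. After a small quadratic perturbation, there are a ball $B$, a test function $\phi$ and $\varepsilon>0$ such that $\mathcal M^+(D^2\phi)\le-2g-2\varepsilon$ in $B$, and $z-\phi$ has a strict maximum over $\overline B$ at the centre.

Choose a continuous $\hat g$ close to $g$ in $L^\varrho(B)$. Solve $\mathcal M^+(D^2\zeta)=-|g-\hat g|$ in $B$ with zero boundary data. Then $\zeta$ is $C^1$ and uniformly small. Put $\hat u=u-\phi-\zeta$ and $\hat v=v+\zeta$. The difference $\hat u-\hat v$ has an interior maximum, at $x_1$ say. Subtracting a small multiple of $|x-x_1|^2$ from $\hat u$ makes this maximum strict, and

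$$F_0[\hat u]\ge\hat g+\varepsilon,\qquad F_0[\hat v]\le\hat g.$$

These inequalities have continuous data, so they hold in the classical viscosity sense.

Let $(x,y)$ maximize

$$\hat u(x)-\hat v(y)-D\hat v(x_1)\cdot(x-y)-\frac{|x-y|^2}{2\delta}$$

over $\overline B\times\overline B$. As $\delta\to0$, both $x$ and $y$ tend to $x_1$. Differentiating in $y$ gives

$$(x-y)/\delta=D\hat v(y)-D\hat v(x_1)\to0.\tag{11}$$

By [CIL, Theorem 3.2], there are matrices $X,Y$ with $F_0(x,X)\ge\hat g(x)+\varepsilon$, $F_0(y,Y)\le\hat g(y)$, and

$$\langle Xe,e\rangle-\langle Ye',e'\rangle\le3|e-e'|^2/\delta\quad\text{for all }e,e'.$$

In particular $X\le Y$. Put $t=\operatorname{tr}(Y-X)$ and $\sigma=C_0|x-y|^{1/2}/\alpha$. For small $\delta$ we have $\sigma\le1$.

Let $e$ be a unit eigenvector of $Y$ with eigenvalue $\mu$, where $|\mu|=\|Y\|$. Take $e'=(1-\sigma\operatorname{sgn}\mu)e$. Since $\langle Xe,e\rangle\ge\mu-t$, we get $\sigma\|Y\|\le t+3\sigma^2/\delta$. Therefore

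$$\varepsilon-o(1)\le F_0(x,X)-F_0(y,Y)\le-\alpha t+\alpha\sigma\|Y\|\le\frac{3C_0^2|x-y|}{\alpha\delta}.$$

This contradicts (11), and the claim is proved.

Now (T5) applies to $u$, $v$ and $z$. So (10) holds a.e. Since $z>0$ in $D'$, subtracting gives

$$\mathcal M^+(D^2z)+\gamma1_{E_j}|Dz|\ge-2e_j$$

a.e., and hence in the viscosity sense. By (T1), $\sup_{D'}z\le\eta+2C_A\|e_j\|_{L^N}$. Letting $j\to\infty$ contradicts the definition of $D'$. Hence $w\le u\le v$, and Theorem B is proved. ∎
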